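# Universal graphs without a given infinite subgraph

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Under GCH, every infinite cardinal carries a graph that embeds all graphs of that size (Rado [9]). For uncountable cardinals, special models give the same conclusion among the graphs omitting a fixed finite connected graph. Model theory does not help when the omitted graph $F$ is infinite, and this case has been treated one family at a time. Komjáth and Pach [7] proved from GCH that universal $K(n,\omega)$-free graphs exist in all uncountable cardinals. Komjáth and Shelah [8] proved, also from GCH, that for $\lambda\ge\kappa\ge\omega$ a universal $K(\kappa)$-free graph of size $\lambda$ exists iff ${\rm cf}(\lambda)<{\rm cf}(\kappa)$. Shelah [10] dealt with complete bipartite graphs with both sides infinite. The only general result we know of is negative. A countable $F$ containing a ray (a one-way infinite path) admits no countable universal graph [3], and the proof works in every cardinal [6]. See [2] for finite forbidden graphs in the countable case, and [1] for classes whose members are themselves rayless.

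Here we consider an arbitrary connected $F$. An example shows what can happen in the absence of rays. Join two vertices $x,y$ to all vertices of an infinite matching. Call the result $F_0$, and let $F_1$ be $F_0$ with the edge $\{x,y\}$ added. The graph $F_0$ can be produced by gluing two $F_0$-free graphs along the matching, whereas in $F_1$ the vertices $x,y$ cannot come from different sides of a gluing. This turns out to be decisive. Under GCH, a strongly universal $F_0$-free graph of uncountable size $\lambda$ exists iff ${\rm cf}(\lambda)=\omega$. For $F_1$ there is one also in $\aleph_2,\aleph_3,\dots$ and in every uncountable limit cardinal.

In Section 1 we take a strong limit cardinal $\lambda>|F|$ of cofinality $\omega$. We prove in ZFC that for every $F$ the number of $F$-free graphs of size $\lambda$ needed to embed all the others is $1$ or $\lambda^+$, and that it is the same for weak and strong embeddings. It is $1$ whenever $F$ is rayless. Hence *a countable connected graph admits a universal graph in some cardinal if and only if it is rayless*.

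In Section 2 we turn to uncountable cofinality and isolate a combinatorial property of $F$, which we call persistence. For rayless $F$ it is sufficient for the existence of universal graphs. It is necessary for vertex-colored graphs, and for strong universality of uncolored graphs if every vertex of $F$ lies in a triangle. In these two cases the rule of Komjáth and Shelah extends to every countable $F$. Under GCH, and apart from the successors of cardinals of cofinality $\omega$, the uncountable cardinals with a universal graph are none, exactly those of cofinality $\omega$, or all.

In Section 3 we settle trees of any size and countable chordal graphs, where only rays matter. We also settle the graphs formed by infinitely many paths of length $\ell$ with common ends, where the good values are $\ell=2,3,4,6$. An example shows that $\aleph_1$ is a real exception. We do not know if the assumption on triangles can be dropped.

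The constructions develop the tree used in Lemma 1 of [8] and the rank arguments of [4] and [8]. The diagonalizations go back to Galvin's argument (Lemma 2 of [8]) and to Shelah's simple black box, as applied in [10].

**Notation.** Throughout, $F$ is a connected graph with at least one edge, $\chi=|F|+\aleph_0$, and $V(F)\subseteq\chi$. A *weak embedding* is a one-to-one map preserving edges, and a *strong embedding* also preserves non-edges. A graph *contains* $F$ if $F$ weakly embeds into it, and is *$F$-free* otherwise.

${\rm CF}(\lambda,F)$ is the least size of a family of $F$-free graphs on $\lambda$ vertices such that every $F$-free graph on at most $\lambda$ vertices weakly embeds into a member. ${\rm CF}^+(\lambda,F)$ is defined with strong embeddings. If one graph suffices, it is *weakly (strongly) $(\lambda,F)$-universal*. Disjoint unions of $F$-free graphs are $F$-free, so each of these numbers is $1$ or larger than $\lambda$. A *colored graph* has its vertices colored by elements of $\chi$. Embeddings between colored graphs must preserve colors, while being $F$-free refers to the underlying graph.

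We call an infinite cardinal $\lambda$ *suitable* if $2^{<\lambda}=\lambda$ and $\nu^\chi<\lambda$ for all $\nu<\lambda$. Every strong limit cardinal above $\chi$ is suitable.

From now on *tree* is meant in the order-theoretic sense, and graphs without cycles are called *acyclic*. Suppose that the vertices of a graph are placed at nodes of a tree, with adjacent vertices at comparable or equal nodes. Then the nodes of any connected set of vertices have a least element: take one of minimal height and follow paths from it.

Every connected rayless graph has a normal spanning tree (cf. [5]), obtained as follows. Choose a vertex $v$, choose a neighbor of $v$ in each component left by deleting $v$, and repeat inside these components. As there is no ray, every vertex is chosen after finitely many steps. Put $u\sqsubseteq w$ if $w$ belongs to the set from which $u$ was chosen. In this tree adjacent vertices are comparable, and there is no infinite increasing sequence. We fix such an order and write $r(D)$ for the least element of a connected set $D$. If $D'\subseteq D$ then $r(D)\sqsubseteq r(D')$, with equality iff $r(D)\in D'$. Two consequences will be used. A decreasing sequence of connected sets has a common vertex. Also, we may argue by *induction on $r(D)$*, assuming a statement for all connected subsets of $D-\{r(D)\}$.

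## 1. When the cofinality is countable

For countable $F$ the first lemma is the result of [3] and [6] mentioned above.

**Lemma 1.** *If $F$ contains a ray and is countable or acyclic, then there is no weakly $(\lambda,F)$-universal graph for any $\lambda\ge\chi$.*

**Proof.** In both cases $V(F)$ has a tree order in which adjacent vertices are comparable and every vertex has finitely many predecessors. Enumerate $V(F)$ in type $\chi$, each vertex after its predecessors.

Let $W$ be $F$-free, of size $\lambda$. A finite clique $c$ of $W$ has rank $\le\xi$ if there is a set $C$ of fewer than $\chi$ vertices such that every clique $c\cup\{w\}$ with $w\notin C\cup c$ has rank $<\xi$. There are only $\lambda$ finite cliques, so all ranks are below $\lambda^+$. If $\emptyset$ had no rank, we could embed $F$ vertex by vertex, sending each vertex together with its predecessors onto a clique without rank. So $\emptyset$ has a rank $\xi^*$.

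Consider the tree of nonempty finite sequences $((\xi_0,i_0),\dots,(\xi_n,i_n))$ with $\xi^*\ge\xi_0>\dots>\xi_n$ and $i_k<\chi$. Let $Y$ be its comparability graph. $Y$ has no ray, since the least nodes of the tails of a ray would give an infinite branch. So $Y$ is $F$-free, of size at most $\lambda$.

Suppose that $g$ weakly embeds $Y$ into $W$. Start with $c_0=\emptyset$ and the empty sequence $s_0$. Given $c_n$, of rank $\xi_n$ with witness $C$, choose $s_{n+1}=s_n{}^\frown(\xi_n,i)$ with $g(s_{n+1})\notin C$, and put $c_{n+1}=c_n\cup\{g(s_{n+1})\}$. The ranks of the $c_n$ decrease forever, a contradiction. $\square$

Fix $\lambda>\chi$ and a sufficiently large regular $\vartheta$.

**Definition.** A *model tree* is a tree with structures $(M_t,\in,G_t)$ at its nodes and commuting elementary embeddings $j_{st}\colon M_s\to M_t$ for $s\le t$, subject to the following conditions. Each $M_t$ is transitive and closed under $\chi$-sequences. Each $(M_t,\in,G_t)$ is isomorphic to an elementary submodel of $(H(\vartheta),\in,G)$ for some $F$-free graph $G$ on $\lambda$, which may depend on $t$. Each $j_{st}$ is the identity on $H(\chi^+)$.

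The *graph* of the model tree has as vertices the pairs $(t,x)$, where $x$ is a vertex of $G_t$ and $x\notin{\rm Ran}(j_{st})$ for all $s<t$. For $s\le t$, we join $(s,x)$ and $(t,y)$ iff $j_{st}(x)$ and $y$ are joined in $G_t$. There are no other edges.

The model tree is *well-founded* if there are no nodes $t_0<t_1<\cdots$ and ordinals $\gamma_n\in M_{t_n}$ with $\gamma_{n+1}<j_{t_nt_{n+1}}(\gamma_n)$ for all $n$.

Notice that $j_{st}(A)=j_{st}''A$ if $A\in M_s$ has size at most $\chi$.

**Lemma 2.** *If $\lambda$ is suitable, there is a model tree of height ${\rm cf}(\lambda)$ whose graph has size $\lambda$ and strongly embeds every $F$-free graph of size $\lambda$. The same holds for colored graphs.*

**Proof.** Let $G$ be an $F$-free graph on $\lambda$. A *filtration* of $G$ is an increasing sequence $(N_i\colon i<{\rm cf}(\lambda))$ of elementary submodels of $(H(\vartheta),\in,G)$, each of size $<\lambda$ and closed under $\chi$-sequences, whose union includes $\lambda$. Continuity is not required. Filtrations exist because $\nu^\chi<\lambda$ for $\nu<\lambda$.

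The *$i$-th stage* of the filtration is the transitive collapse of $(N_i,\in,G,(N_k)_{k<i})$. The earlier stages are recovered from it by collapsing the distinguished subsets. So the stages of all filtrations of all such $G$ form a tree, and the inverses of these collapses serve as the maps $j_{st}$. Closure gives $H(\chi^+)\subseteq N_i$, so this is a model tree. It has at most $\lambda\cdot2^{<\lambda}=\lambda$ nodes.

To embed $G$, fix a filtration. For a vertex $x$ take the least $i$ with $x\in N_i$, and send $x$ to the pair formed by the $i$-th stage and the collapse of $x$. In the colored case let the coloring be part of $G$. The colors are fixed by all the maps involved. $\square$

We must now find out when such a graph contains $F$.

**Definition.** A *grading* is a function $h\colon V(F)\to\chi^+$. A *region* is a pair $R=(\alpha,V(R))$, where $V(R)$ is a component of the subgraph induced on $\{v\colon h(v)\ge\alpha\}$. We call $\alpha$ the *level* of $R$. Put $R\le S$ if the level of $R$ is at most that of $S$ and $V(S)\subseteq V(R)$.

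The regions form a tree of size at most $\chi$, whose *root* is $(0,V(F))$. Let $R_v$ be the region of level $h(v)$ containing $v$. Then $v\in V(R)$ iff $R\le R_v$, and $R_u,R_v$ are comparable if $u,v$ are adjacent. Put
$$P(R)=\{v\colon R_v\le R\},\qquad P^-(R)=\{v\colon R_v<R\}.$$
All neighbors of $V(R)$ outside $V(R)$ lie in $P^-(R)$.

A *position* in a graph $G$ is a pair $(R,p)$, where $p$ weakly embeds the subgraph induced on $P(R)$ into $G$. For $R<R'$, a position $(R',p')$ *extends $(R,p)$ outside $C$* if $p\subseteq p'$ and $p'(v)\notin C$ for $v\in P(R')-P(R)$.

We define ranks by induction. The position $(R,p)$ has rank $\le\xi$ if there are $R'>R$ and $C\subseteq V(G)$ with $|C|\le\chi$ such that, whenever $(R',p')$ extends $(R,p)$ outside $C$, some $(S,p'|P(S))$ with $R<S\le R'$ has rank $<\xi$. A position without rank is *safe*. Taking $\xi$ above all ranks, we get:

(1) If $(R,p)$ is safe, $R'>R$ and $|C|\le\chi$, then $(R,p)$ has an extension $(R',p')$ outside $C$ such that $(S,p'|P(S))$ is safe for all $R\le S\le R'$.

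**Lemma 3.** *Assume that the graph of a model tree contains $F$, and that $F$ is rayless or the model tree is well-founded. Then, for some grading $h$, some $F$-free graph has a safe position at the root. If the tree has height $\omega$, then $h$ has finite values.*

**Proof.** Let $v\mapsto(t_v,x_v)$ be a weak embedding of $F$. Enumerate the heights of the nodes $t_v$ increasingly as $\delta_0,\delta_1,\dots,\delta_\alpha,\dots$, and put $h(v)=\alpha$ if $t_v$ has height $\delta_\alpha$. As $F$ and $h$ are in $H(\chi^+)$, they belong to every $M_t$ and are fixed by the embeddings. So each $M_t$ computes ranks of positions in $G_t$, and the maps $j_{st}$ respect this computation.

If $R$ is a region of level $\alpha$, then by connectedness there is one node $t_R$ of height $\delta_\alpha$ with $t_R\le t_v$ for all $v\in V(R)$. Clearly $R<S$ implies $t_R<t_S$, and $t_{R_v}=t_v$. We write $M_R$ and $j_{RS}$ for the models and maps at these nodes. For $v\in P(R)$ put
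$$p_R(v)=j_{R_vR}(x_v).$$
By closure $p_R\in M_R$, and $(R,p_R)$ is a position there. If $R<R'$ then $j_{RR'}(p_R)=p_{R'}|P(R)$. By the definition of the vertices of the graph,

(2) $p_{R'}(v)\notin{\rm Ran}(j_{RR'})$ for $v\in P(R')-P(R)$.

**Claim.** *If $(R,p_R)$ has rank $\xi$ in $M_R$, then for some $S>R$ the position $(S,p_S)$ has rank $<j_{RS}(\xi)$ in $M_S$.*

**Proof.** Let $R'$ and $C$ witness the rank in $M_R$, and let $j=j_{RR'}$. Then $R'$ and $j(C)$ witness in $M_{R'}$ that $(R,j(p_R))$ has rank $j(\xi)$. As $j(C)=j''C$, (2) shows that $(R',p_{R'})$ extends this position outside $j(C)$. Hence, for some $R<S\le R'$, the position $(S,j_{SR'}(p_S))$ has rank $<j(\xi)$ in $M_{R'}$. The Claim follows by the elementarity of $j_{SR'}$.

Let $R_0$ be the root, and suppose that $(R_0,p_{R_0})$ has a rank. The Claim gives $R_0<R_1<\cdots$ and ordinals $\gamma_n\in M_{R_n}$ with $\gamma_{n+1}<j_{R_nR_{n+1}}(\gamma_n)$. This is impossible if the model tree is well-founded. If $F$ is rayless, some $v$ lies in all the sets $V(R_n)$. Then $R_n\le R_v$ for all $n$, and the images of the $\gamma_n$ form a decreasing sequence of ordinals in the transitive set $M_{R_v}$. This is impossible too.

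So $(R_0,p_{R_0})$ is safe in $M_{R_0}$. It remains to map $M_{R_0}$ elementarily into $H(\vartheta)$, with its distinguished graph going to an $F$-free graph. $\square$

**Lemma 4.** *If a model tree has height $\omega$, and $F$ is rayless or the tree is well-founded, then its graph is $F$-free.*

**Proof.** Otherwise take $h$, an $F$-free graph $G$, and a safe position at the root from Lemma 3. All regions have finite level. We choose a safe position for every region, level by level, and within a level one region after another. By (1) each can be chosen to extend the position of the preceding region outside the set of all vertices used so far. The union of these maps is one-to-one. Every edge of $F$ lies inside some $P(R)$, so $G$ contains $F$, a contradiction. $\square$

**Theorem 1.** *If $\lambda>\chi$ is strong limit and ${\rm cf}(\lambda)=\omega$, then*
$${\rm CF}(\lambda,F)={\rm CF}^+(\lambda,F)\in\{1,\lambda^+\}.$$
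*The value is $1$ if $F$ is rayless. If $F$ is countable or acyclic, the value is $1$ iff $F$ is rayless.*

**Proof.** The last two statements follow from Lemmas 1, 2 and 4. The first follows from the next two Claims.

**Claim 1.** ${\rm CF}^+(\lambda,F)\le\lambda^+$.

**Proof.** The *type* of a filtration $(N_n\colon n<\omega)$ is the order type of the ordinals in $\bigcup N_n$. It is less than $\lambda^+$. Fix a type $\xi$, and write it as an increasing union of sets $X_n$ of size $<\lambda$. Given a filtration of type $\xi$, let $o$ be the order isomorphism of its ordinals onto $\xi$, and let $k(\gamma)$ be the least $k$ with $o(\gamma)\in X_k$.

Enrich the $n$-th stage by attaching to the collapse of each ordinal $\gamma\in N_n$ the number $k(\gamma)$, and also the value $o(\gamma)$ if $k(\gamma)\le n$. An enriched stage determines the earlier ones, so the enriched stages form a model tree. It has at most $\lambda$ nodes, since $\lambda$ is strong limit. As in Lemma 2, its graph strongly embeds every $F$-free graph having a filtration of type $\xi$.

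By Lemma 4 it suffices to show that this tree is well-founded. Suppose that $t_n,\gamma_n$ form a counterexample. The embeddings preserve the attached data. Therefore, for all large $m$, the image of $\gamma_n$ in $M_{t_m}$ carries a value $o_n<\xi$ independent of $m$. Take $m$ large enough for both $n$ and $n+1$. As $t_m$ comes from a filtration, $o_{n+1}<o_n$. This cannot hold for all $n$.

**Claim 2.** *For every $F$-free $W$ on $\lambda$ there is an $F$-free graph of size $\lambda$ that strongly embeds all subgraphs of $W$.*

**Proof.** Fix a filtration $(N_n)$ of $W$. Take as nodes the pairs $(n,E)$ with $E\subseteq E(W)\cap N_n$, ordered by restriction, and put the collapse of $N_n$ at $(n,E)$. This is a well-founded model tree with at most $\lambda$ nodes, so its graph is $F$-free. An edge of this graph whose higher node is $(n,E)$ comes from an edge of $W$ in $N_n$. Delete it unless the latter is in $E$. For every $E^*\subseteq E(W)$, the branch $\{(n,E^*\cap N_n)\colon n<\omega\}$ now induces a copy of $(\lambda,E^*)$. $\square$

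## 2. When the cofinality is uncountable

The proof of Lemma 4 breaks down at limit levels. Call two distinct regions of the same limit level *twins* if they have the same predecessors. By (1) we can reach either of two twins, but not necessarily both from the same sequence of earlier positions. The next definition describes what can still be built.

**Definition.** Let $h$ be a grading. Let $T$ be a tree with one root, in which distinct nodes of limit height have distinct sets of predecessors. Let $\pi$ be an order-preserving map from $T$ to the regions, sending nodes of height $\alpha$ to regions of level $\alpha$. The corresponding *unfolding* of $(F,h)$ is the graph on
$$\{(t,v)\colon \pi(t)=R_v\}$$
in which $(s,u)$ and $(t,v)$ are joined iff $s,t$ are comparable or equal and $\{u,v\}$ is an edge of $F$.

We call $F$ *persistent* if for every grading $h$ some unfolding of $(F,h)$ contains $F$.

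Any two nodes of $T$ have a greatest lower bound $s\wedge t$. The vertices at the nodes $\le t$ form a copy of $P(\pi(t))$. If there are no twins, then $F$ itself is an unfolding.

**Lemma 5.** *If $F$ is rayless and persistent, and $\lambda$ is suitable, then there is a strongly $(\lambda,F)$-universal graph, and also a colored one.*

**Proof.** Suppose that the graph of Lemma 2 contains $F$. By Lemma 3 there are a grading $h$ and an $F$-free graph $G$ with a safe position at the root. Let $Q$ be a copy of $F$ in an unfolding of $(F,h)$, given by $T,\pi$. We embed $Q$ into $G$. A position $(\pi(s),p)$ will be regarded as a map on the vertices at the nodes $\le s$.

**Claim.** *Let $D\subseteq Q$ be connected and lie at nodes $>s$, and let all its neighbors in $Q-D$ lie at nodes $\le s$. If $(\pi(s),p)$ is safe and $|C|\le\chi$, then there is a one-to-one $f\colon D\to V(G)-C$ such that $p\cup f$ preserves all edges of $Q$ meeting $D$.*

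**Proof.** We use induction on $r(D)$, computed in $Q$. Let $t$ be the node of $r(D)$. Apply (1) with $R'=\pi(t)$ to get $p'$, and let $f$ agree with $p'$ on the vertices of $D$ at nodes $\le t$.

Let $D'$ be a component of the rest of $D$, and $u$ its least node. Put $s'=u\wedge t$. Then $s\le s'\le t$ and $s'<u$. A neighbor of $D'$ in $Q-D'$ lies at a node $\le t$ which is comparable with a node $\ge u$. As $u\not\le t$, that node is below $u$, hence it is $\le s'$. The restriction of $p'$ to $P(\pi(s'))$ is safe, and $r(D)\notin D'$. So the induction hypothesis applies to $D'$ and $s'$. Apply it to the components one after another, each time adding to $C$ all vertices already used. This proves the Claim.

Now map the vertices of $Q$ at the root of $T$ by the given safe position. Apply the Claim successively to the components of the rest of $Q$, again avoiding the vertices already used. We find that $G$ contains $F$, a contradiction. $\square$

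**Lemma 6.** *Let $F$ be rayless, $h$ a grading, and $\lambda^\chi=\lambda$. Let $W$ be an $F$-free graph of size $\lambda$, with pairwise disjoint sets $W_v\subseteq V(W)$ for $v\in V(F)$. Then some unfolding $Y$ of $(F,h)$, of size at most $\lambda$, has no edge-preserving map $g$ into $W$ with $g(t,v)\in W_v$ for all $(t,v)$.*

**Proof.** A *guess* is a pair $(R,p)$, where $R$ is a region and $p\colon P^-(R)\to V(W)$. There are at most $\lambda$ guesses. Put $(R,p)\le(S,q)$ if $R\le S$ and $p\subseteq q$. Call $(R,p)$ *solvable* if there is a function $f$ on $V(R)$, with $f(v)\in W_v$, such that $p\cup f$ preserves all edges meeting $V(R)$. The guess at the root is not solvable, because the sets $W_v$ are disjoint and $W$ is $F$-free.

Call a region $R$ of limit level *principal* if $r(V(R))=r(V(S))$ for some $S<R$. This equality then holds for all sufficiently large $S<R$, so two twins are never both principal.

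Consider a class consisting of a region of limit level and all its twins. Its members have the same set $P^-$. For each function $p\colon P^-\to V(W)$ we *select* at most one member, as follows. If there is a non-principal member $R$ with $(R,p)$ unsolvable, select one such member. Otherwise select the principal member, if there is one.

Let $T$ consist of the guesses $(R,p)$ such that every $S\le R$ of limit level is selected for $p|P^-(S)$, and put $\pi(R,p)=R$. The set $T$ is closed downward, and a node of limit height is determined by its predecessors. So we get an unfolding $Y$ of size at most $\lambda$.

Suppose that $g$ is a map as in the statement. Call $(R,p)\in T$ *true* if
$$p(v)=g\big((R_v,p|P^-(R_v)),v\big)\quad\hbox{for all }v\in P^-(R).$$
The root is true, so the next Claim gives a contradiction.

**Claim.** *Every true node $(R,p)$ is solvable.*

**Proof.** We use induction on $r=r(V(R))$. First we construct an increasing chain of true nodes $(R',p_{R'})$ for $R\le R'\le R_r$, starting with $(R,p)$.

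Given $(R',p_{R'})$, extend $p_{R'}$ to a function $q$ on $P(R')$ by the values of $g$ at this node. Then $(S,q)$ is a true node for *every* immediate successor $S$ of $R'$. If $S\le R_r$, this continues the chain. Otherwise $r\notin V(S)$, and $(S,q)$ is solvable by induction.

Next let $R<R'\le R_r$ be of limit level, and let $q$ be the union of the earlier functions. The region $R'$ is principal, as $r(V(R'))=r$. If a twin $S$ of $R'$ were selected for $q$, then $(S,q)$ would be true and unsolvable. Since $V(S)\subseteq V(R)-\{r\}$, this contradicts the induction hypothesis. By the selection rule, $(S,q)$ is therefore solvable for every twin $S$ of $R'$, and $R'$ is selected. So $(R',q)$ continues the chain.

The values of $g$ along the whole chain give an edge-preserving $q^*\supseteq p$ on $P(R_r)$, with $q^*(v)\in W_v$. The set $V(R)-P(R_r)$ is the union of the sets $V(S)$, where $S$ runs through the minimal regions with $S>R$ and $S\not\le R_r$. These sets are disjoint, and no edge joins two of them. Each such $S$ is an immediate successor or a twin of a region of the chain, so $(S,q^*|P^-(S))$ is solvable. These solutions, together with $q^*|V(R)$, solve $(R,p)$. $\square$

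**Lemma 7.** *Let $F$ be rayless and not persistent, and let $\lambda^\chi=\lambda$. Then there is no weakly $(\lambda,F)$-universal colored graph. If every vertex of $F$ lies in a triangle, there is no strongly $(\lambda,F)$-universal graph.*

**Proof.** Fix a grading all of whose unfoldings are $F$-free, and let $W$ be $F$-free, of size $\lambda$. If $W$ is colored, apply Lemma 6 to its color classes, and give $(t,v)$ the color $v$. The resulting colored graph does not embed into $W$.

For the second statement consider all functions $b\colon V(F)\to V(W)$. Let $W^b_v$ be the set of vertices joined to $b(v)$ and to no $b(u)$ with $u\ne v$. Let $Y_b$ be the unfolding given by Lemma 6 for these sets. Form $Y$ from the disjoint union of the $Y_b$ by adding, for each $v\in V(F)$, one new vertex $v^*$ joined to all vertices of the form $(t,v)$ in all the $Y_b$. Then $|Y|\le\lambda$.

The neighbors of $v^*$ are pairwise non-adjacent, so $v^*$ lies in no triangle. A copy of $F$ in $Y$ would therefore lie in a single $Y_b$, and so $Y$ is $F$-free. If $g$ strongly embeds $Y$ into $W$, put $b(v)=g(v^*)$. Then $g(t,v)\in W^b_v$ throughout $Y_b$, contrary to the choice of $Y_b$. $\square$

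A strong limit cardinal $\lambda$ of cofinality $\chi^+$ is suitable and satisfies $\lambda^\chi=\lambda$. So Lemmas 5 and 7 give the following transfer theorem in ZFC.

**Theorem 2.** *For rayless $F$, of any size, the following are equivalent:*

*(a) $F$ is persistent;*

*(b) for every suitable $\lambda$ there is a strongly $(\lambda,F)$-universal colored graph;*

*(c) for some infinite $\lambda=\lambda^\chi$ there is a weakly $(\lambda,F)$-universal colored graph.*

*They imply*

*(d) for every suitable $\lambda$ there is a strongly $(\lambda,F)$-universal graph;*

*(e) for some infinite $\lambda=\lambda^\chi$ there is a strongly $(\lambda,F)$-universal graph.*

*If every vertex of $F$ lies in a triangle, all five statements are equivalent.*

Assume GCH and $\chi=\aleph_0$. Then an uncountable $\lambda$ is suitable unless it is the successor of a cardinal of cofinality $\omega$, and $\lambda^\chi=\lambda$ iff ${\rm cf}(\lambda)>\omega$. Combining Theorem 1 with Lemmas 1, 5 and 7, we obtain the classification.

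**Theorem 3.** *(GCH) Let $F$ be countable, and put*
$$\theta(F)=\begin{cases}\omega&\text{if $F$ contains a ray,}\\ \omega_1&\text{if $F$ is rayless and not persistent,}\\ \infty&\text{if $F$ is rayless and persistent.}\end{cases}$$
*Let $\lambda$ be uncountable and not the successor of a cardinal of cofinality $\omega$. Then a weakly, or equivalently strongly, $(\lambda,F)$-universal colored graph exists iff ${\rm cf}(\lambda)<\theta(F)$. If every vertex of $F$ lies in a triangle, the same inequality characterizes the existence of a strongly $(\lambda,F)$-universal graph. The nonexistence statements hold for all uncountable $\lambda$.*

## 3. Some particular graphs

We start with the graph $F_0$ of the Introduction. Grade the $n$-th edge of the matching by $n$, and $x,y$ by $\omega$. In an unfolding, two vertices of level $\omega$ lie at different nodes, so they have only finitely many common neighbors. The neighborhood of a vertex of finite level spans no two disjoint edges. Thus no unfolding contains $F_0$, and $\theta(F_0)=\omega_1$.

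The graph $F_1$ is covered by the next theorem. Recall that a graph is *chordal* if it has no induced cycle of length at least four.

**Theorem 4.** *If $F$ is rayless and any two non-adjacent vertices of $F$ are separated by a finite set, then $F$ is persistent. Consequently, if $F$ is acyclic, or countable and chordal, and $\lambda$ is suitable, then a weakly, or equivalently strongly, $(\lambda,F)$-universal graph exists iff $F$ is rayless.*

**Proof.** We show that no grading has twins. Suppose that $u,u'$ lie in two twins of level $\alpha$. For each $\beta<\alpha$ choose a path $P_\beta$ from $u$ to $u'$ on which $h\ge\beta$. Fix an ultrafilter on $\alpha$ containing all final segments, and let $L$ be the set of vertices lying on almost all $P_\beta$. Then $u,u'\in L$, and $h\ge\alpha$ on $L$.

The set $L$ is finite. Otherwise, by König's lemma, some vertex $v$ has infinitely many immediate $\sqsubseteq$-successors with an element of $L$ at or above them. For the finite set $Z=\{w\colon w\sqsubseteq v\}$, the set $L$ then meets infinitely many components of $F-Z$. But every finite subset of $L$ lies on a path, and a path meets at most $|Z|+1$ of these components.

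So almost all $P_\beta$ visit $L$ in the same order. Two consecutive elements of $L$ are adjacent. If they were not, some vertex of a finite set separating them would lie between them on almost all $P_\beta$, and would belong to $L$. Thus $L$ spans a path from $u$ to $u'$ on which $h\ge\alpha$, a contradiction.

By Lemmas 1 and 5, it remains to check the separation property for a rayless chordal $F$. Let $x,y$ be non-adjacent. Delete $x$ and its neighbors, and let $K$ be the component of $y$ in what remains. The set $Z$ of neighbors of $K$ outside $K$ separates $x$ from $y$ and consists of neighbors of $x$. Two non-adjacent vertices of $Z$, a shortest path between them through $K$, and $x$ would form an induced cycle of length at least four. So $Z$ is a clique, and it is finite as $F$ has no ray. $\square$

For $\ell\ge2$ let $\Theta_\ell$ consist of two vertices $x,y$ joined by $\aleph_0$ internally disjoint paths of length $\ell$. Thus $\Theta_2=K(2,\omega)$. These graphs have no triangles, but a direct argument replaces Lemma 7.

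**Theorem 5.** *If $\lambda$ is suitable and ${\rm cf}(\lambda)>\omega$, then a weakly, or equivalently strongly, $(\lambda,\Theta_\ell)$-universal graph exists iff $\ell\in\{2,3,4,6\}$.*

**Proof.** These are exactly the values of $\ell\ge2$ divisible by every positive integer $a\le\ell/2$. For the other values $a=\lfloor(\ell-1)/2\rfloor$ lies strictly between $\ell/3$ and $\ell/2$. As $\lambda^{\aleph_0}=\lambda$, Lemma 5 and the following two Claims suffice.

**Claim 1.** *If every $a\le\ell/2$ divides $\ell$, then $\Theta_\ell$ is persistent.*

**Proof.** We may assume that the grading $h$ has twins, of level $\alpha$, say. A region of limit level containing neither $x$ nor $y$ has finitely many neighbors. Its vertex set is therefore already a component at a lower level, and it has no twin. So one of our twins, $R$, contains $x$, the other contains $y$, and there are no twins strictly above $R$.

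Each of the $x$–$y$ paths has a vertex with $h<\alpha$, and for every $\beta<\alpha$ one of them has $h\ge\beta$ throughout. On each path take a vertex with $h<\alpha$ nearest to $\{x,y\}$. By symmetry we may assume that there are an $a\le\ell/2$ and such vertices $z_0,z_1,\dots$, on distinct paths, at distance $a$ from $x$, with $\beta_i=h(z_i)$ strictly increasing. The vertices between $x$ and $z_i$ lie in $V(R)$, and $R_{z_i}<R$.

Let $T$ consist of all functions $s\colon\beta\to\omega$ with $\beta\le\alpha$, mapped to the regions $\le R$. Above each node of height $\alpha$ attach a copy of the tree of regions above $R$. Let $B$ be the bipartite graph joining each node $\eta$ of height $\alpha$ to its restrictions $\eta|\beta_i$. The unfolding contains the graph obtained from $B$ by replacing every edge with a path of length $a$. So it suffices to find $\Theta_k$ in $B$, where $k=\ell/a\ge2$.

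Fix $\eta$ of height $\alpha$ and put $s_i=\eta|\beta_i$. For $i\ge1$ let $B_i$ consist of the vertices of $B$ that first differ from $\eta$ at $\beta_i$. The sets $B_i$ are disjoint. Each contains all finite complete bipartite graphs, hence paths of every even length, including $0$, with both ends of height $\alpha$. These ends are joined to $s_0$, $s_1$ and $s_i$. If $k$ is even, connect $s_0$ to $s_1$ through a path of length $k-2$ in each $B_i$. If $k$ is odd, connect $s_0$ to $\eta$ through a path of length $k-3$ in $B_i$ followed by $s_i$.

**Claim 2.** *If $\ell=a+b$, where $1\le a<b$ and $a$ does not divide $\ell$, and $\lambda^{\aleph_0}=\lambda$, then there is no weakly $(\lambda,\Theta_\ell)$-universal graph.*

**Proof.** Say that two vertices are *$k$-linked* if they are joined by infinitely many internally disjoint paths of length $k$. Let $W$ be a $\Theta_\ell$-free graph on $\lambda$. We build a graph $Y$ of size $\lambda$. Its *blue* vertices are the pairs $(s,i)$, where $s$ is a finite sequence from $\lambda\times\lambda$ and $i<2$. For every infinite sequence $\eta=((z^0_n,z^1_n)\colon n<\omega)$ from $\lambda\times\lambda$ we ask whether

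(3) $W$ has vertices $u_0\ne u_1$ such that $u_i$ is $a$-linked to $z^i_n$ for all $n<\omega$, $i<2$.

If (3) fails, add two *red* vertices, and $a$-link the $i$-th of them to all $(\eta|n,i)$. If (3) holds, add one red vertex, and $b$-link it to all $(\eta|n,0)$ and $(\eta|n,1)$. Every link is made of $\aleph_0$ new paths.

Only the red and blue vertices have infinite degree. A path between two of them is composed of whole paths of lengths $a$ and $b$. If its length is $\ell$, it has exactly one piece of each kind, because $2b>\ell$ and $a$ does not divide $\ell$. So it runs from a red vertex through a blue one to a red vertex belonging to a different $\eta$. Two such red vertices are linked to only finitely many common blue vertices. Hence $Y$ is $\Theta_\ell$-free.

Suppose that $g$ weakly embeds $Y$ into $W$. Define $\eta$ recursively by $z^i_n=g(\eta|n,i)$. Then (3) holds, since otherwise the images of the two red vertices would witness it. So $\eta$ has one red vertex, whose image $w$ is $b$-linked to all $z^i_n$. Choose $i$ with $u_i\ne w$. Infinitely many vertices are $a$-linked to $u_i$ and $b$-linked to $w$. Choosing paths one at a time, we find $\Theta_\ell$ in $W$, a contradiction. $\square$

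Our last result shows that $\aleph_1$ has to be excluded in Theorem 3, and that Lemma 1 does not extend to all graphs. Counting arguments like the one in (a) appear in [6] and [1].

**Theorem 6.** *(a) There is a countable rayless chordal $F$ with no weakly $(2^{\aleph_0},F)$-universal graph.*

*(b) There is an $F$ of size $\aleph_\omega$, containing infinite cliques, with a strongly $(\lambda,F)$-universal graph for every suitable $\lambda$.*

**Proof.** (a) For $n\ge1$ form $L_n$ from a path $v_0\dots v_n$ by erecting a triangle on each edge and attaching a $K(4)$ at $v_n$. Call $v_0$ its root. An embedding of $L_n$ into $L_m$ that preserves the root must follow the chain of triangles, so it exists only if $n=m$. Let $F$ consist of a path $x,c,y$ and two copies of each $L_n$, with the root of one joined to $x$ and the root of the other to $y$.

Let $A$ be the disjoint union of a vertex $c$ and copies $L^0_n,L^1_n$ of each $L_n$. Let $S$ be a set of $0$–$1$ sequences containing exactly one member of each complementary pair $\eta,1-\eta$. Obtain $G_S$ from $A$ by adding every $\eta\in S$ as a vertex, joined to $c$ and to the roots of the graphs $L_n^{\eta(n)}$.

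All triangles of $G_S$ lie inside the graphs $L^i_n$. Only the members of $S$ have infinitely many neighbors lying in triangles. An embedding of $F$ would therefore send $x,y$ to some $\eta,\zeta\in S$, and the two copies of $L_n$ onto $L_n^{\eta(n)}$ and $L_n^{\zeta(n)}$. This forces $\zeta=1-\eta$, so $G_S$ is $F$-free.

Let $W$, of size $2^{\aleph_0}$, weakly embed all $G_S$. There are $2^{2^{\aleph_0}}$ sets $S$, so the embeddings $g,g'$ of some $G_S\ne G_{S'}$ agree on $A$. Take $\eta\in S-S'$. If $g(\eta)\ne g'(1-\eta)$, these two vertices and $g''A$ contain $F$. Otherwise $g(\eta)$ is joined to the images of all roots, and we can use $g(\eta)$ and $g(\zeta)$ for any other $\zeta\in S$. So $W$ contains $F$.

(b) Let $F$ be the union of cliques $K(\aleph_n)$, $n<\omega$, which share one vertex and are otherwise disjoint. A graph is $F$-free iff for each vertex there is an $n$ such that the vertex lies in no $K(\aleph_n)$.

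Let $(t,x)$ be a vertex of the graph of Lemma 2, and take such an $n$ for $x$ in $M_t$. Suppose that $(t,x)$ lies in a $K(\aleph_{n+1})$. The nodes of this clique form a chain, so $(t,x)$ and $\aleph_n$ of its other vertices lie at or below a single node $t'$. By closure, the corresponding clique of $G_{t'}$ belongs to $M_{t'}$. It contains $j_{tt'}(x)$, which contradicts elementarity. So the graph of Lemma 2 is $F$-free. $\square$

**Remark.** The formula of Theorem 1 remains true, with the same proof, if a whole family of connected graphs of size at most $\chi$ is omitted, and the value is $1$ if all of them are rayless. The following are left open:

- whether (e) implies (a) in Theorem 2 for every rayless $F$;
- the criterion at successors of cardinals of cofinality $\omega$;
- for uncountable $F$, the range $\omega<{\rm cf}(\lambda)\le|F|$ and the graphs with rays.

## References

[1] L. F. Aurichi, G. E. Pinto: Universal families of rayless graphs, arXiv:2512.15612.

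[2] G. Cherlin, S. Shelah: Universal graphs with a forbidden subtree, *J. Combin. Theory Ser. B* **97** (2007), 293–333.

[3] R. Diestel, R. Halin, W. Vogler: Some remarks on universal graphs, *Combinatorica* **5** (1985), 283–293.

[4] A. Hajnal, P. Komjáth: Embedding graphs into colored graphs, *Trans. Amer. Math. Soc.* **307** (1988), 395–409.

[5] H. A. Jung: Wurzelbäume und unendliche Wege in Graphen, *Math. Nachr.* **41** (1969), 1–22.

[6] M. Kojman: On universal graphs without cliques or without large bipartite graphs, arXiv:math/9507211.

[7] P. Komjáth, J. Pach: Universal graphs without large bipartite subgraphs, *Mathematika* **31** (1984), 282–290.

[8] P. Komjáth, S. Shelah: Universal graphs without large cliques, *J. Combin. Theory Ser. B* **63** (1995), 125–135.

[9] R. Rado: Universal graphs and universal functions, *Acta Arith.* **9** (1964), 331–340.

[10] S. Shelah: Universality among graphs omitting a complete bipartite graph, *Combinatorica* **32** (2012), 325–362.
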